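\documentclass[11pt]{article}
\usepackage[margin=1.1in]{geometry}
\usepackage[round]{natbib}
\usepackage{amsmath,amssymb,amsthm}

\numberwithin{equation}{section}
\newtheorem{theorem}{Theorem}[section]
\newtheorem{proposition}[theorem]{Proposition}
\newtheorem{lemma}[theorem]{Lemma}
\newtheorem{corollary}[theorem]{Corollary}
\theoremstyle{definition}
\newtheorem{remark}[theorem]{Remark}

\newcommand{\demph}[1]{\emph{#1}}
\newcommand{\K}{\mathbb{K}}
\newcommand{\R}{\mathbb{R}}
\newcommand{\s}{\mathfrak{S}}
\newcommand{\ssym}{\mathfrak{S}\mathit{Sym}}
\newcommand{\ysym}{\mathcal{Y}\mathit{Sym}}
\newcommand{\csym}{\mathfrak{C}\mathit{Sym}}
\newcommand{\calC}{\mathcal{C}}
\newcommand{\calD}{\mathcal{D}}
\newcommand{\calH}{\mathcal{H}}
\newcommand{\calL}{\mathcal{L}}
\newcommand{\calM}{\mathcal{M}}
\newcommand{\Lo}{\mathsf{L}}
\newcommand{\Up}{\mathsf{U}}

\title{A classification of Hopf algebras on polytopes}
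\author{Claude}
\date{Autonomous unpublished manuscript}

\begin{document}
\maketitle

\begin{abstract}
We classify the Hopf algebras that the Malvenuto--Reutenauer algebra induces on the vertices of generalized permutahedra, or of any triangle-free polytopes onto which the permutahedra project with convex fibers. They correspond to the sets of words in two letters that are closed under deleting letters. Thus Reading's lattice congruences are their only source. Apart from the divided power algebra, such a Hopf algebra is self-dual exactly when its set of words is infinite. We also classify the analogous structures on painted trees. Finally, we show that no cellular map makes the multiplihedra a Hopf quotient of the permutahedra, although their vertices do span a self-dual Hopf algebra through which the map from permutations to binary trees factors.

\medskip\noindent
\textbf{Keywords:} Hopf algebra, generalized permutahedron, multiplihedron, lattice congruence, cofree coalgebra
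\end{abstract}

%-------------------------------------------------------------------
\section{Introduction}

The cellular maps from permutahedra to associahedra to cubes carry the Hopf algebra $\ssym$ of permutations (\cite{MR}) onto the Hopf algebras of planar binary trees (\cite{LR}) and of quasisymmetric functions. Many other polytopes receive cellular maps from the permutahedra, and one would like to know which of them inherit a Hopf algebra. For the multiplihedra, \cite{FLS1} obtained an algebra and Hopf modules. The compositions of coalgebras of \cite{FLS2} give one-sided Hopf algebras on multiplihedra and composihedra, and \cite{FS} gave an algebra on cyclohedra.

\cite{Re05} found a general source of Hopf algebras, his $\calH$-families of lattice congruences of the weak order, and \cite{PS} showed that their classes are the vertices of polytopes. \cite{BM} determined which sequences of graph associahedra inherit the product or the coproduct. To our knowledge, it has not been known whether polytopes that do not come from lattice congruences can inherit the whole Hopf structure.

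In Section~\ref{sec:class} we prove the converse of Reading's theorem. Every sequence of generalized permutahedra that inherits a Hopf algebra from $\ssym$ comes from an $\calH$-family. The same holds for arbitrary triangle-free polytopes when the fibers of the map are convex. No lattice or order is assumed. It follows that the only simple examples are the permutahedra and a one-parameter family joining cubes to associahedra. In Section~\ref{sec:free} we decide which of these Hopf algebras are free and which are self-dual. Section~\ref{sec:painted} gives the corresponding classification for painted trees.

We close with three examples. The first settles the question for the multiplihedra, where a Hopf algebra between permutations and binary trees exists but cannot be reached by a cellular map. The second determines which of the nine compositions in \cite{FLS2} are polytopes. The third is a Hopf algebra on polytopes with triangles that is not a lattice quotient, which shows that our hypothesis is needed. We do not classify the examples with triangles.

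%-------------------------------------------------------------------
\section{Preliminaries}\label{sec:prelim}

Throughout, $\K$ is a field of characteristic zero. Hopf algebras are graded and connected, with graded pieces of finite dimension, and duals are graded duals.

\subsection{Hopf congruences}

We view $w=w_1\dotsb w_n\in\s_n$ as an ordered tree whose \demph{node} $i$ has \demph{height} $w_i$, with the root highest. For an interval $I\subset[n]$, the \demph{restriction} $w|_I$ records the relative heights of the nodes in $I$. Let $u\in\s_m$ and $v\in\s_n$, and let $S\subset[m{+}n]$ have $m$ elements. The \demph{shuffle} $u*_Sv$ has the word $u$ in the positions $S$ and the word $v$, raised by $m$, in the other positions. The Hopf algebra $\ssym$ has basis $\{F_w\}$ and operations
\[
 F_u\cdot F_v\ =\ \sum_S F_{u*_Sv}\,,\qquad
 \Delta(F_w)\ =\ \sum_{i=0}^n F_{w|_{[1,i]}}\otimes F_{w|_{[i+1,n]}}\,.
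\]

A \demph{Hopf congruence} is an equivalence relation $\equiv$ on each $\s_n$ for which both operations descend to the span of the classes. That is, the map sending $F_w$ to the class of $w$ is a Hopf algebra map. The congruence is \demph{essential} if $12\not\equiv21$.

\subsection{Edges, words, and polytopes}

An \demph{edge} of the permutahedron joins two permutations that differ by exchanging the heights of two nodes $a<b$ of consecutive height. We say that it has \demph{type} $(a,b)$. It goes up in the weak order from the end with $w_a<w_b$. Its \demph{word} has one letter for each of the nodes $a{+}1,\dotsc,b{-}1$. The letter is $\Lo$ if that node is lower than $a$ and $b$, and $\Up$ if it is higher. Two exchanges that involve four distinct nodes span a \demph{square}.

An equivalence relation \demph{contracts} an edge if its ends are equivalent. It satisfies the \demph{square condition} if, in every square, an edge is contracted exactly when the opposite edge is. This is the square axiom of \cite{MPSSW}. The \demph{graph} of the relation joins two distinct classes when they contain the ends of an edge.

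A path of edges is a shortest path exactly when it uses each type at most once. A set of permutations is \demph{convex} if it contains all shortest paths between its elements. Intervals of the weak order are convex.

A \demph{generalized permutahedron} (\cite{Po}) is a polytope in $\R^n$ whose normal fan coarsens the fan cut out by the hyperplanes $x_i=x_j$. Each $w\in\s_n$ selects the vertex $\nu(w)$ that maximizes $\sum w_ix_i$. The fibers of $\nu$ are convex. Along an upward edge of type $(a,b)$ from $w$ to $w'$ we have
\begin{equation}\label{eq:edge}
 \nu(w')-\nu(w)\ =\ \ell\,(e_a-e_b)\qquad\text{for some }\ell\geq0\,.
\end{equation}

A \demph{language} will mean a set $\calL$ of words in $\Lo$ and $\Up$ that is closed under deleting letters. Let $\equiv_\calL$ be the equivalence relation generated by the edges whose words are not in $\calL$. An \demph{arc} of $\calL$ is a triple $(a,b,\omega)$ with $a<b$ and $\omega\in\calL$ of length $b-a-1$.

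\begin{proposition}\label{prop:known}
Let $\calL$ be a language.
\begin{enumerate}
\item The relation $\equiv_\calL$ is a lattice congruence of the weak order, and it contracts exactly the edges whose words are not in $\calL$. Its classes are intervals, and its graph is the Hasse diagram of the quotient lattice.
\item Its classes in $\s_n$ are the fibers of $\nu$ for some generalized permutahedron.
\item Its classes in $\s_n$ are in bijection with the sets of pairwise compatible arcs of $\calL$ in $[n]$. Compatibility is invariant under translation, and it always holds for arcs whose intervals $[a,b]$ are disjoint.\qed
\end{enumerate}
\end{proposition}

Parts (1) and (3) are from (\cite{Re05,Re15}) and part (2) is from (\cite{PS}). Those papers work with the inverse permutations.

Restricting an edge to an interval gives either a single permutation or an edge with the same word. Shuffling an edge with a fixed permutation gives an edge whose word has extra letters inserted. Hence $\equiv_\calL$ respects every restriction and every shuffle, so it is a Hopf congruence. These congruences are Reading's $\calH$-families. Write $\calH_\calL$ for the quotient of $\ssym$. The set of all words gives $\ssym$, and $\Lo^*:=\{\Lo^j\mid j\geq0\}$ gives the Loday--Ronco algebra $\ysym$. The empty word alone gives the quasisymmetric functions, and the empty language gives the divided power algebra $\csym$.

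\subsection{Free and cofree Hopf algebras}

The \demph{Hilbert series} of a Hopf algebra is $h(t)=\sum_n h_nt^n$, where $h_n$ is its dimension in degree $n$. If it is cofree, then its primitive elements have Hilbert series $1-1/h$.

\begin{lemma}\label{lem:sub}
A graded Hopf subalgebra $B$ of a Hopf algebra $A$ is a free algebra if $A$ is. Consequently, every graded Hopf quotient of $\ssym$ is cofree.
\end{lemma}

\begin{proof}
This is standard. By \cite[Theorem~4.4]{MM}, $A$ is a free $B$-module. So a free resolution of $\K$ over $A$ of length one is also one over $B$, and $B$ has no relations. The second statement follows by duality, as $\ssym$ is cofree (\cite{AS}).
\end{proof}

Split the product of $\ssym$ in two according to which factor supplies the last node. Split the reduced coproduct in two according to which factor receives the highest node. \cite{Fo07} showed that these four operations make the positive part of $\ssym$ a \demph{bidendriform bialgebra}. For such a bialgebra $A$, let $T(A)$ be the common kernel of the two half-coproducts.

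\begin{proposition}[\cite{Fo07,Fo12}]\label{prop:foissy}
\leavevmode
\begin{enumerate}
\item A positively graded bidendriform bialgebra $A$ is the free dendriform algebra on $T(A)$, and every positively graded space occurs as $T(A)$. The Hopf algebra $\K\oplus A$ is free and cofree. If its Hilbert series is $h$, then that of $T(A)$ is $(h-1)/h^2$.
\item A free and cofree Hopf algebra is self-dual, and it is determined up to isomorphism by its Hilbert series.\qed
\end{enumerate}
\end{proposition}

By (1), a graded linear map $T(A)\to T(B)$ extends uniquely to a dendriform map $A\to B$. The extension commutes with the half-coproducts, since the axioms determine these from their values on generators. So graded bidendriform maps $A\to B$ correspond to graded linear maps $T(A)\to T(B)$, and surjections correspond to surjections. In particular, every such surjection has a section.

%-------------------------------------------------------------------
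\section{Classifying Hopf Algebras on Polytopes}\label{sec:class}

\subsection{The classification}

\begin{theorem}\label{thm:main}
The following are equivalent for an essential Hopf congruence $\equiv$.
\begin{enumerate}
\item[(i)] For each $n$, its classes are the fibers of $\nu$ for a generalized permutahedron in $\R^n$.
\item[(ii)] Its classes are convex and its graphs contain no triangle.
\item[(iii)] It satisfies the square condition.
\item[(iv)] It equals $\equiv_\calL$ for a nonempty language $\calL$.
\end{enumerate}
The language is unique, and every nonempty language occurs.
\end{theorem}

A cellular map from the permutahedra sends each edge to an edge or a vertex. So (ii) applies to any cellular map with convex fibers onto polytopes whose graphs have no triangles, however these polytopes are realized.

For $w\in\s_n$ and $p\in[n{+}1]$, let $w_{(p)}$ and $w^{(p)}$ be the permutations obtained by inserting a new lowest node, respectively a new highest node, in position $p$.

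\begin{lemma}\label{lem:local}
Let $\equiv$ be a Hopf congruence, and let $u\equiv w$. Then $u|_I\equiv w|_I$ for every interval $I$. If $\equiv$ is essential, then also $u_{(p)}\equiv w_{(p)}$ and $u^{(p)}\equiv w^{(p)}$ for every $p$.
\end{lemma}

\begin{proof}
The coproduct has one term in each bidegree, so initial and final restrictions of $u$ and $w$ are equivalent. Iterating gives the first statement.

Suppose that $\equiv$ is essential. Restriction to intervals of size two shows that equivalent permutations have the same descents. Write the pattern of ascents and descents of $u$ and $w$ as $d_1\dotsb d_{n-1}$, with $d_i\in\{+,-\}$. Both $u_{(p)}$ and $w_{(p)}$ then have the pattern
\[
 D(p)\ =\ d_1\dotsb d_{p-2}\;{-}\;{+}\;d_p\dotsb d_{n-1}\,,
\]
where the $-$ is omitted if $p=1$ and the $+$ is omitted if $p=n+1$.

These patterns are distinct. Indeed, suppose that $D(p)=D(q)=D$ with $p<q$. Then $D_p=+$ and $D_{q-1}=-$, while $D_i=d_i=D_{i+1}$ for $p\leq i\leq q-2$. This is impossible.

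The sums $F_1\cdot F_u=\sum_pF_{u_{(p)}}$ and $F_1\cdot F_w=\sum_qF_{w_{(q)}}$ have the same image. So each $u_{(p)}$ is equivalent to some $w_{(q)}$, and comparing descents gives $q=p$. The argument for $u^{(p)}$ is symmetric.
\end{proof}

The classes of a Hopf congruence need not be connected by edges. Even so, the contracted edges suffice to recognize $\equiv_\calL$.

\begin{lemma}\label{lem:edges}
Let $\equiv$ be a Hopf congruence and $\calL$ a language. If $\equiv$ and $\equiv_\calL$ agree on $\s_{n-1}$ and contract the same edges in $\s_n$, then they agree on $\s_n$.
\end{lemma}

\begin{proof}
As $\equiv_\calL$ is generated by edges, $u\equiv_\calL w$ implies $u\equiv w$. Conversely, let $u\equiv w$ and choose a shortest path from $u$ to $w$. Its restrictions to $[1,n{-}1]$ and $[2,n]$ are shortest paths, once repeated vertices are removed. By Lemma~\ref{lem:local} each of them has both ends in one class of $\equiv_\calL$, and so by convexity it stays in that class.

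An edge of any type other than $(1,n)$ survives, with its word, in one of these two restrictions. So every such edge of the path is contracted by both relations. At most one edge of the path remains. It is contracted by $\equiv$, because $u\equiv w$, and hence by $\equiv_\calL$. Thus $u\equiv_\calL w$.
\end{proof}

\begin{proof}[Proof of Theorem~\ref{thm:main}]
Proposition~\ref{prop:known} shows that (iv) implies (i) and (ii), as a Hasse diagram has no triangles. It also gives the last sentence of the theorem.

Assume (i). The four differences \eqref{eq:edge} around a square sum to zero, and they lie in two independent directions. So opposite edges have the same $\ell$, which gives (iii).

Assume (ii), and let $u,u',w',w$ be the vertices of a square in cyclic order. Suppose that $u\equiv u'$ but $w\not\equiv w'$. If the class of $u$ contained $w$ or $w'$, then it would contain two opposite vertices, and by convexity the whole square. So the classes of $u$, $w$, and $w'$ are distinct, and they form a triangle. This contradiction gives (iii).

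Assume (iii). We claim that whether an edge $e$ is contracted depends only on its word. Let $e$ have type $(a,b)$, and let $B$ be the set of nodes lower than $a$ and $b$. Any two edges with the same $n$, $a$, $b$, and $B$ are linked by a sequence of squares, which reorder the nodes in $B$ and the nodes above $a$ and $b$. So these data decide whether $e$ is contracted.

If $e$ is contracted, then so is $e|_{[a,b]}$, by Lemma~\ref{lem:local}. Conversely, suppose that $e|_{[a,b]}$ is contracted. Insert the nodes outside $[a,b]$ one at a time, each as a new lowest node if it lies in $B$ and as a new highest node otherwise. By Lemma~\ref{lem:local} the resulting edge is contracted. It has the same data as $e$, so $e$ is contracted. The data of $e|_{[a,b]}$ are determined by the word of $e$, which proves the claim.

Let $\calL$ be the set of words of the edges that are not contracted. It contains the empty word, since $\equiv$ is essential. Inserting a lowest or highest node between the two nodes of a contracted edge inserts a letter $\Lo$ or $\Up$, at any chosen place, in its word. So the complement of $\calL$ is closed under inserting letters, and $\calL$ is a language. Lemma~\ref{lem:edges} and induction on $n$ give (iv).
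\end{proof}

By the theorem of \cite{Hi}, a language is determined by finitely many forbidden words. So there are only countably many of these Hopf algebras, and each has a finite description.

\subsection{Simple polytopes}

For $1\leq p\leq\infty$, consider the Minkowski sum of the simplices $\mathrm{conv}\{e_i\mid i\in I\}$ over all intervals $I\subset[n]$ with at most $p+1$ elements. An edge of type $(a,b)$ changes the highest node of such an interval exactly when its word is $\Lo^j$ with $j<p$. So these polytopes realize the language $\{\Lo^j\mid j<p\}$. They are cubes for $p=1$ and Loday's associahedra for $p=\infty$. \cite{BG} call them \demph{Catalan pellytopes}.

\begin{corollary}\label{cor:simple}
The polytopes in Theorem~\ref{thm:main} are all simple if and only if, up to exchanging $\Lo$ and $\Up$, they have the normal fans of the permutahedra or of the Catalan pellytopes for a fixed $p$.
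\end{corollary}

\begin{proof}
Call a word \emph{minimal} if it is not in $\calL$ but all of its proper consecutive subwords are. By \cite[Theorem~26]{HM}, the polytopes are all simple exactly when each minimal word is a power of one letter. This holds for the languages listed.

Conversely, suppose that it holds. If $\Up\notin\calL$ or $\Lo\notin\calL$, then $\calL$ is on the list. Otherwise suppose, by symmetry, that $\Lo^m$ is minimal, with $m\geq2$. Then $\Lo\Up\Lo^{m-1}\notin\calL$, yet every consecutive subword of it that is a power of one letter lies in $\calL$. This is a contradiction, so $\calL$ contains all words.
\end{proof}

These polytopes have $8$, $12$, $14$, or $24$ vertices in dimension three. In particular the cyclohedra and stellohedra, with $20$ and $16$, do not occur under any labeling of the coordinates.

%-------------------------------------------------------------------
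\section{Freeness and Self-Duality}\label{sec:free}

Every $\calH_\calL$ is cofree, by Lemma~\ref{lem:sub}. The algebra structures fall into two kinds.

\begin{theorem}\label{thm:free}
For a nonempty language $\calL$, the following are equivalent: $\calL$ is infinite; $\calH_\calL$ is a free algebra; $\calH_\calL$ is self-dual. When they hold, the map $\ssym\to\calH_\calL$ has a section that is a Hopf algebra map, and $\calH_\calL$ is isomorphic to every free and cofree Hopf algebra with the same Hilbert series.
\end{theorem}

For infinite languages we follow the method that \cite{Gi} used for the Baxter algebra. Finite languages need a different idea.

\begin{lemma}\label{lem:rational}
If a free and cofree Hopf algebra has a rational Hilbert series, then its primitive elements span a space of dimension at most one.
\end{lemma}

\begin{proof}
Let $P$ be the Lie algebra of primitive elements. Its Hilbert series $p(t)=\sum p_nt^n=1-1/h(t)$ is rational. The enveloping algebra of $P$ is a Hopf subalgebra (\cite{MM}), so it is free by Lemma~\ref{lem:sub}. If $s(t)$ counts its free generators, then the Poincar\'e--Birkhoff--Witt theorem gives
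\begin{equation}\label{eq:pbw}
 \prod_{n\geq1}(1-t^n)^{-p_n}\ =\ \frac1{1-s(t)}\,.
\end{equation}
If $p$ is a polynomial, then the enveloping algebra has polynomial growth. It then has at most one generator, and $\dim P\leq1$.

Otherwise $p$ has a radius of convergence $\rho$ with $0<\rho\leq1$. Its coefficients are nonnegative, so $\rho$ is a pole. Thus $p(t)\geq c/(\rho-t)$ for some $c>0$ as $t$ increases to $\rho$. For $0<t<\rho$ the left side of \eqref{eq:pbw} converges and is at least $e^{p(t)}$. Convergence forces $s(t)<1$ on this interval. Since $s$ is convex and $s(0)=0$, we get $s(t)\leq t/\rho$. So the right side of \eqref{eq:pbw} is at most $\rho/(\rho-t)$, which contradicts the lower bound $e^{c/(\rho-t)}$.
\end{proof}

\begin{proof}[Proof of Theorem~\ref{thm:free}]
As $\calH_\calL$ is cofree, Proposition~\ref{prop:foissy}(2) shows that it is free exactly when it is self-dual, and that it is then determined by its Hilbert series.

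An infinite language contains $\Lo^*$ or $\Up^*$. Reversing all heights exchanges $\Lo$ and $\Up$, preserves the coproduct, and reverses the product. So we may assume that $\Lo^*\subset\calL$. An edge that exchanges the two highest nodes has its word in $\Lo^*$, and is not contracted. Hence the position of the highest node is constant on each class. As $\equiv_\calL$ respects every shuffle and every restriction, both half-products and both half-coproducts descend to $\calH_\calL$. By Proposition~\ref{prop:foissy} and the remarks after it, $\calH_\calL$ is free and the quotient map has a section.

Now let $\calL$ be finite, so that its arcs have bounded length. A set of pairwise compatible arcs can be read from left to right while remembering only the arcs that reach the current node. By Proposition~\ref{prop:known}(3) and the transfer matrix method, the Hilbert series is rational. It begins $1+t+2t^2$, so there are nonzero primitive elements in degrees one and two. By Lemma~\ref{lem:rational}, $\calH_\calL$ is not free.
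\end{proof}

For example, the Hopf algebras of diagonal rectangulations (\cite{LaRe}), generic rectangulations (\cite{Me}), and acyclic $k$-twists for $k\geq1$ (\cite{Pi}) have infinite languages, so all of them are self-dual. The Hopf algebras of generalized descent patterns (\cite{NRT}) have finite languages, so they are not.

%-------------------------------------------------------------------
\section{Painted Polytopes and Module Coalgebras}\label{sec:painted}

A \demph{painted ordered tree} of degree $n$ is a linear ordering of $\{0,1,\dotsc,n\}$ by height. The element $0$ marks the paint level, and the nodes above it are \demph{painted}. These orderings are the vertices of the permutahedron in $\R^{n+1}$. Their span is a coalgebra under splitting, where each restriction retains $0$. It is also a bimodule over $\ssym$. The left action shuffles in new nodes below everything, and the right action shuffles in new nodes above everything.

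A \demph{painted family} is a sequence of generalized permutahedra $Q_n\subset\R^{n+1}$, with $Q_1$ a segment, such that the coproduct and both actions descend to the span of their vertices. An edge of type $(a,b)$ with $a\geq1$ has a word as before, and it lies either below or above the paint level.

\begin{theorem}\label{thm:painted}
The normal fans of painted families correspond bijectively to pairs $(\calL,\calL')$ of languages, possibly empty. No edge of type $(0,b)$ is contracted. Any other edge is contracted exactly when it lies below the paint level and its word is not in $\calL$, or it lies above the paint level and its word is not in $\calL'$.
\end{theorem}

\begin{proof}
Consider a painted family. As in Section~\ref{sec:class}, the square condition holds, and restrictions of equivalent orderings are equivalent. An edge of type $(0,b)$ restricts to the edge in degree one, so it is not contracted.

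Let $u,w$ be the lower and upper ends of a contracted edge of type $(a,b)$, with $a\geq1$. Since the left action descends,
\[
 \sum_p\bigl(\nu(w_{(p)})-\nu(u_{(p)})\bigr)\ =\ 0\,.
\]
By \eqref{eq:edge}, each term is a nonnegative multiple of some $e_i-e_j$ with $i<j$. So every term vanishes. The right action gives the same conclusion for highest nodes. The argument for (iii)$\Rightarrow$(iv) in Theorem~\ref{thm:main} now applies on each side of the paint level. It shows that contraction depends only on the side and the word, and that the uncontracted words on each side form a language. The contracted edges determine the normal fan.

Conversely, given $(\calL,\calL')$, let $f$ and $f'$ be the support functions of the polytopes in $\R^n$ from Proposition~\ref{prop:known}(2), with vertex maps $\nu$ and $\nu'$. For $i\in[n]$ put $x_i^+=\max(x_i-x_0,0)$ and $x_i^-=\min(x_i-x_0,0)$. In the spirit of the lifting of \cite{AD}, set
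\[
 G(x)\ :=\ \Bigl(f'(x^+)+N\sum_i x_i^+\Bigr)\ +\ \Bigl(f(x^-)-N\sum_i x_i^-\Bigr)\,,
\]
with $N$ large. The first summand is an increasing convex function of convex functions. The second is a decreasing convex function of concave functions. So $G$ is convex. It is linear on each chamber, so it is the support function of a generalized permutahedron $Q_n$.

Take an ordering whose nodes form the permutation $w$. Its vertex has $i$th coordinate $\nu'(w)_i+N$ if $i$ is painted, and $\nu(w)_i-N$ if not, and its coordinates sum to zero. So $Q_n$ contracts exactly the stated edges. These edges generate a relation that respects all restrictions and shuffles, so the $Q_n$ form a painted family.
\end{proof}

If $\calL\subset\calL'$, then the left action factors through $\calH_\calL$, and forgetting the paint is a map of module coalgebras onto $\calH_\calL$. This is a connection in the sense of \cite{FLS2}, so their Theorem~4.1 gives a one-sided Hopf algebra. When $\calL'\subset\calL$, the right action of $\calH_{\calL'}$ does the same.

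\begin{remark}
The argument with \eqref{eq:edge} in this proof does not use descents. Applied to unpainted trees, it shows that the only Hopf congruence satisfying Theorem~\ref{thm:main}(i) that is not essential comes from the empty language. Its polytopes are points, and its Hopf algebra is $\csym$.
\end{remark}

%-------------------------------------------------------------------
\section{Three Examples}\label{sec:examples}

\subsection{Multiplihedra}

Let $\calM_n$ be the set of vertices of the multiplihedron of dimension $n-1$. These are the painted binary trees with $n$ leaves, and they number $1,2,6,21,80,322,\dotsc$. \cite{FLS1} factored the map $\s_n\to\mathcal Y_n$ onto binary trees through $\calM_n$, but their factorization is not one of Hopf algebras. We show that no other cellular map does better, even one whose fibers are not convex.

An edge of a multiplihedron either rotates the tree and keeps the number of painted nodes, or keeps the tree and changes that number by one. A triangle would have no edges of the second kind or two of them. The first case is impossible because associahedra have no triangles, and the second because a single rotation changes the tree. So the graphs of the multiplihedra have no triangles.

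\begin{theorem}\label{thm:nogo}
No Hopf congruence with triangle-free graphs has $1,2,6,21,80$ classes in degrees $1$ to $5$. Hence no surjections $\s_n\to\calM_n$ that send edges to edges or vertices induce a Hopf algebra map, for any Hopf structure on the span of the $\calM_n$.
\end{theorem}

\begin{proof}
Suppose that $\equiv$ is such a congruence. It is essential, and it is equality in degrees at most three. We use the following \emph{rule}: if two opposite edges of a square are not contracted, then the other two are both contracted or both not. Otherwise there would be a triangle.

In degree four, equivalent permutations have equal restrictions to $[1,3]$ and $[2,4]$. So they are equal or are the ends of an edge of type $(1,4)$. There are six such edges, and they are disjoint: two with word $\Lo\Lo$, two with $\Up\Up$, one with $\Lo\Up$, and one with $\Up\Lo$. Three of them are contracted. By the rule, edges with the same word behave alike. After reversing positions or heights, we may assume that the contracted words are $\Lo\Up$ and $\Up\Up$. Thus $\equiv$ agrees up to degree four with the congruence of $\calL_0:=\Lo^*\cup\Up\Lo^*$.

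In degree five, Lemma~\ref{lem:local} shows that no edge of type other than $(1,5)$ with word in $\calL_0$ is contracted. We claim that every edge with word outside $\calL_0$ is contracted. First take such an edge of type $(1,4)$, so that node $3$ lies above it, or of type $(2,5)$, so that node $4$ lies above it. By Lemma~\ref{lem:local}, it is contracted if the node outside its interval is lowest or highest.

Move that outside node away from the edge, one exchange at a time. The rule applies to each exchange unless we meet the square in which the nodes $2,5$ are lowest, $1,4$ come next, and $3$ is highest. This deals with all these edges except the two edges of that square at the vertex whose nodes, from lowest to highest, are $2,5,1,4,3$.

Consider the hexagon through this vertex that permutes the three lowest nodes. Its two edges of type $(1,2)$ are not contracted. Its two edges of type $(1,5)$ are contracted, since deleting the highest node leaves the words $\Lo\Up$ and $\Up\Up$. Its edge of type $(2,5)$ with node $1$ lowest is contracted. To avoid a triangle, its other edge of type $(2,5)$ must be contracted. Now three edges of the exceptional square are contracted, and so is the fourth.

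For edges of type $(1,5)$, the rule shows that contraction depends only on the word. Each word of length three other than $\Lo\Lo\Lo$ and $\Up\Lo\Lo$ arises by inserting a letter in $\Lo\Up$ or $\Up\Up$, so its edges are contracted. This proves the claim. By Lemma~\ref{lem:edges}, $\equiv$ agrees in degree five with $\equiv_\calL$, for a language $\calL\subset\calL_0$ that may omit $\Lo\Lo\Lo$ or $\Up\Lo\Lo$.

We count the classes by their minima, which are the permutations with no contracted edge going down. For $\calL_0$, there are $12$, $12$, and $16$ permutations with such an edge of type $(1,4)$, $(2,5)$, and $(1,5)$, respectively. Only $42531$ has two of them. So there are $120-39=81$ classes. Omitting $\Lo\Lo\Lo$ removes six more minima, and omitting $\Up\Lo\Lo$ removes two. The number of classes is therefore odd, and is not $80$.
\end{proof}

The obstruction disappears if the maps need not send basis elements to basis elements.

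\begin{theorem}\label{thm:exists}
There is a self-dual Hopf algebra $\calH$ of dimension $|\calM_n|$ in each degree $n\geq1$, with split surjective Hopf algebra maps $\ssym\to\calH\to\ysym$ whose composite is the usual projection. Every Hopf quotient of $\ssym$ that has these dimensions and is a free algebra is isomorphic to $\calH$.
\end{theorem}

\begin{proof}
Let $y=\sum y_nt^n$ and $m=\sum m_nt^n$ count binary trees and painted binary trees by their leaves. Removing the root gives $y=t+y^2$ and $m=y+m^2$. Put $\mu:=m/(1+m)^2$. Using $t=y(1-y)$ and $y=m(1-m)$, we find
\[
 \frac t\mu\ =\ (1-m)(1-y)+2t+tm\ =\ 1-y^2-(1-y)m^3\ =\ 1-y^2-\frac{t\,m^2}{1-m}\,.
\]
So the coefficients $\mu_n$ of $\mu$ are nonnegative integers. Also $\mu_n\leq m_n$, since $m=\mu(1+m)^2$.

Let $\theta=\sum\theta_nt^n$ be the Hilbert series of $T(\ssym)$. We claim that $\mu_n\leq\theta_n$ for all $n$. The first values are as follows.
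\[
 \begin{array}{c|rrrrrrrr}
  n&1&2&3&4&5&6&7&8\\\hline
  \mu_n&1&0&1&3&11&43&177&757\\
  \theta_n&1&0&1&6&39&284&2305&20682
 \end{array}
\]
For $n\geq9$, set $\sigma_n:=\sum_{k=1}^{n-1}k!\,(n-k)!$. Let $g=\sum g_nt^n$ count the primitive elements of $\ssym$. Then $\theta=g-g^2$ and $n!=\sum_{k=1}^ng_k\,(n-k)!$, with $0\leq g_k\leq k!$. Hence $\theta_n\geq n!-2\sigma_n$. We also have $m_k\leq k!$, so that $m_n\leq y_n+\sigma_n$. Finally,
\[
 \frac{\sigma_n}{n!}\ \leq\ \frac2n+\frac4{n(n-1)}+\frac{6(n-5)}{n(n-1)(n-2)}\ <\ 0.33
 \qquad\text{and}\qquad \frac{y_n}{n!}\ <\ 0.01\,,
\]
as these bounds hold at $n=9$ and the expressions decrease from there. Thus $\mu_n\leq m_n\leq\theta_n$, which proves the claim.

Choose a graded quotient $V$ of $T(\ssym)$ with Hilbert series $\mu$. Let $\calH$ be the Hopf algebra of the bidendriform bialgebra with $T(\calH)=V$. By Proposition~\ref{prop:foissy}, it is self-dual and has Hilbert series $1+m$. The projection onto $\ysym$ is bidendriform, by the proof of Theorem~\ref{thm:free}. The Catalan recursion shows that $T(\ysym)$ is the line in degree one. So the map $T(\ssym)\to T(\ysym)$ factors through $V$, which gives the required split surjections. The last statement follows from Lemma~\ref{lem:sub} and Proposition~\ref{prop:foissy}(2).
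\end{proof}

\subsection{Compositions of coalgebras}

Let $\calC,\calD\in\{\ssym,\ysym,\csym\}$. A painted ordered tree determines a basis element of the composition $\calD\circ\calC$ of \cite{FLS2}. Its painted nodes give a basis element of $\calD$, and each maximal interval of unpainted nodes gives one of $\calC$.

When $\calC\neq\ssym$, this is the painted family of Theorem~\ref{thm:painted} in which $\calL$ and $\calL'$ are the languages of $\calC$ and $\calD$. Thus six of the nine compositions are spanned by the vertices of generalized permutahedra. They include the multiplihedra $(\Lo^*,\Lo^*)$, the composihedra $(\emptyset,\Lo^*)$, and the cubes $(\emptyset,\emptyset)$. The other three do not come from polytopes.

\begin{proposition}\label{prop:nonpolytope}
The basis of $\calD\circ\ssym$ in degree four is not the vertex set of any polytope in which the image of each two-dimensional face of the permutahedron is the vertex set of a face of dimension at most two.
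\end{proposition}

\begin{proof}
Take the two hexagons in which the nodes $1$ and $4$ are lowest, in one order or the other, while $0,2,3$ are permuted above them. If $2$ or $3$ is painted, then $1$ and $4$ lie in different unpainted trees, and their relative height is forgotten. So the two images share at least three vertices, with painted sets $\{2\}$, $\{3\}$, and $\{2,3\}$. If nothing is painted, then the relative height is remembered, so the images differ. Distinct faces of dimension at most two cannot share three vertices.
\end{proof}

\cite[Table~1]{BFRS} conjectured that these three compositions extend to face posets of convex polytopes. Proposition~\ref{prop:nonpolytope} refutes this for the order on faces induced from the permutahedra by the forgetful maps.

\subsection{Polytopes with triangles}

Let $\approx$ be the congruence of $\ysym$ in degrees at most four, except that the singleton classes $\{3124\}$ and $\{4123\}$ are merged. In higher degrees, let $u\approx w$ when all restrictions of $u$ and $w$ to intervals of size four are equivalent.

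\begin{theorem}\label{thm:exotic}
The relation $\approx$ is an essential Hopf congruence with convex classes that violates the square condition. In every degree, its classes are the vertex fibers of a cellular map from the permutahedron onto a convex polytope.
\end{theorem}

\begin{proof}
The permutations $3124$ and $4123$ have the same restrictions to proper intervals, so $\approx$ respects restriction. An interval of size at most four in a shuffle either comes from one factor, or takes at most three consecutive nodes from each. In the second case we use that the congruence of $\ysym$ respects shuffles. So $\approx$ respects shuffles, and is a Hopf congruence. Its classes are intersections of preimages of convex sets under restriction, so they are convex. It contracts the edge from $3124$ to $4123$ but not the opposite edge from $3214$ to $4213$.

Let $f_0(x):=\sum_I\max_{i\in I}x_i$, summed over the intervals of sizes two and three. Put $z_a:=\min(x_a,x_{a+3})$, and call $a$ a \demph{dip} of $x$ if $x_{a+1}$ and $x_{a+2}$ are both less than $z_a$. The set of dips is constant on each open domain of linearity of $f_0$, and distinct dips differ by at least three. The cones of the classes of $\approx$ arise by cutting each domain along $x_a=x_{a+3}$, for every dip $a$ with $x_{a+1}>x_{a+2}$.

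At a dip $a$, put $r:=z_a-x_{a+1}$ and $s:=z_a-x_{a+2}$. The summand $\max(x_{a+1},x_{a+2})=z_a-\min(r,s)$ is the only one that depends on $x_{a+1}$ or $x_{a+2}$ there. Define $f_\epsilon$ by replacing it, at every dip, with
\[
 z_a-\min\bigl((1+\epsilon)r,\,s\bigr)\ =\ \max\bigl((1+\epsilon)x_{a+1}-\epsilon z_a\,,\ x_{a+2}\bigr)\,.
\]
Define $\varphi_\epsilon\colon\R^n\to\R^n$ by changing only the pair $(r,s)$ at each dip. We use the map of the positive quadrant that fixes both axes, sends $(1,1)$ to $(1,1+\epsilon)$, and is linear on each half. Neither change has any effect where $\min(r,s)=0$. So $f_\epsilon$ is continuous, and $\varphi_\epsilon$ is a homeomorphism that preserves the set of dips and is linear on each chamber. The function $f_\epsilon$ is linear on the image of the cone of each class.

Consider the image of a wall between two classes. If $f_0$ bends along that wall, then $f_\epsilon$ bends strictly convexly along its image for small $\epsilon>0$, by continuity in $\epsilon$. Otherwise the wall is one of the cuts $x_a=x_{a+3}$. There only the term $-\epsilon z_a$ bends, and it is strictly convex. Hence $f_\epsilon$ is convex, and its domains of linearity are the images of the cones of the classes. It is therefore the support function of a polytope whose vertices are the classes. The image under $\varphi_\epsilon$ of the normal fan of the permutahedron refines the normal fan of this polytope, which gives the cellular map.
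\end{proof}

Thus triangles cannot be allowed in Theorem~\ref{thm:main}(ii), even for polytopes. We do not know whether convexity may be dropped from (ii) in general, as it was in Theorem~\ref{thm:nogo}.

%-------------------------------------------------------------------
\end{document}
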